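\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\NE}{\overline{NE}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\title[Fano 3-folds without small rays and fibrations]{A short proof of Nikulin's theorem on Fano 3-folds without small rays and fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a terminal $\Q$-factorial Fano 3-fold with no small extremal ray and no morphism onto a curve or a surface has Picard number at most $3$. This contains Nikulin's bound $7$, and the other assertions of his theorem follow from the same argument. The diagram method is not used.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the main result of Nikulin's paper \cite{N1}. All varieties are complex and projective.

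Let $X$ be a terminal $\Q$-factorial Fano 3-fold. Every face of the Mori cone $\NE(X)$ can be contracted, and the dimension of the target is called the \emph{Kodaira dimension} of the face. Suppose that the contraction of an extremal ray $R$ is birational. Then either it contracts only finitely many curves, and $R$ is \emph{small}, or its exceptional locus is a prime divisor $D(R)$. In the second case $R$ has \emph{type} (I) if the image of $D(R)$ is a point, and \emph{type} (II) if the image is a curve. Rays lying in a common proper face form an \emph{extremal set}.

We keep the following names from \cite{N1}.
\begin{itemize}
\item $\mathfrak A_1$ is one ray of type (I), and $\mathfrak C_1$ is one ray of type (II).
\item $\mathfrak B_2$ is a pair of distinct rays of type (II) with the same divisor.
\item $\mathfrak C_2$ is a pair $S_1,S_2$ of type (II) with $S_1\cdot D(S_2)=0$ and $S_2\cdot D(S_1)>0$.
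\end{itemize}

\begin{stmt}{Basic Theorem}
Suppose that a terminal $\Q$-factorial Fano 3-fold $X$ has neither a small extremal ray nor a face of Kodaira dimension $1$ or $2$. Then:

(1) no pair of rays has type $\mathfrak B_2$, and $\NE(X)$ is a cone over a simplex;

(2) at most one extremal ray has type (I);

(3) every non-empty extremal set has type $\mathfrak A_1$, $\mathfrak C_1$ or $\mathfrak C_2$;

(4) $\rho(X)\le 3$.
\end{stmt}

The proof is completed in Section 2.3. Nikulin's theorem \cite[Theorem 2.5.8]{N1} has the same hypotheses. It gives $\rho(X)\le 7$ in (4). In (3) it allows the types
\[
\mathfrak A_1\amalg(k-1)\mathfrak C_1,\quad
\mathfrak D_2\amalg(k-2)\mathfrak C_1,\quad
\mathfrak C_2\amalg(k-2)\mathfrak C_1,\quad
k\mathfrak C_1,
\]
a list which includes our three. Thus all four of his assertions follow from those above.

\begin{stmt}{Corollary}
A terminal $\Q$-factorial Fano 3-fold with $\rho\ge 4$ has a small extremal ray or a morphism onto a curve or a surface.
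\end{stmt}

The blow-up of $\mathbb P^3$ along a conic satisfies the hypotheses of the theorem, with $\rho=2$ and one ray of each type. We do not decide whether $\rho=3$ occurs. It does not occur for non-singular $X$ (Remark 2.3.2).

In \cite{N1}, the extremal sets and the minimal non-extremal sets of rays are classified, and (1) and (2) are obtained by separate studies of configurations of rays. The bound then comes from the diagram method, a weighted count of plane angles which rests on an estimate for the average face numbers of simple polyhedra. The sequel \cite{N2} extends that method to other 3-folds.

Later bounds on Picard numbers of Fano varieties use the linear span of the curves in a divisor, together with an extremal ray positive on that divisor. See Tsukioka \cite{T} and Casagrande \cite{C} for manifolds, and Della Noce \cite{DN} and Montero \cite{Mon} for Gorenstein varieties. We use the same two tools. For Gorenstein $X$, \cite[Remark 5.5]{DN} and \cite[Theorem A]{Mon} already show that a ray of type (I) forces a fibration when $\rho(X)\ge3$. We know of no earlier improvement of the bound $7$ without a Gorenstein assumption.

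Our proof has two steps. When $\rho=3$, the Mori cone is a cone over a polygon. Walking once around it, we find that it is a triangle and that no vertex has type (I). When $\rho\ge4$, we contract rays until $\rho=3$, and we choose the last contraction so that it creates a ray of type (I). Neither of the two classifications in \cite{N1} is needed, and (1)--(3) are read off at the end.

Chapter 1 collects the preliminaries. In substance they are Nikulin's: compare Lemmas 2.2.3 and 2.2.7, Proposition 2.3.2, the case of two rays in Theorem 2.3.3, and the Statement inside the proof of Theorem 2.5.8 in \cite{N1}. The idea of choosing a ray outside all pairs of type $\mathfrak B_2$ occurs in \cite[Lemma 1.3.4]{N2}. We prove everything we use from textbook Mori theory. The new argument is in Chapter 2.

\section*{Chapter 1. Divisorial extremal rays}

\subsection*{1.1. One ray}

We rely on the following standard facts about a terminal $\Q$-factorial Fano 3-fold $X$.

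\smallskip
(M1) The cone $\NE(X)$ is generated by finitely many extremal rays, each containing the class of a curve. For every face there is a morphism with connected fibres onto a normal variety which contracts exactly the curves of that face \cite[Theorem 3.7]{KM}.

\smallskip
(M2) Let the contraction $\sigma\colon X\to X'$ of a ray $R$ be birational and not small. Then its exceptional locus, which is the union of the curves of $R$, is a prime divisor $D(R)$. The 3-fold $X'$ is terminal and $\Q$-factorial, and the kernel of $\sigma_*\colon N_1(X)\to N_1(X')$ is $\R R$ \cite[2.5, 3.17, 3.18, 3.43]{KM}. Hence $K_X=\sigma^*K_{X'}+\alpha D(R)$ with $\alpha>0$, and $R\cdot D(R)<0$.

\smallskip
(M3) Terminal singularities of a 3-fold are isolated \cite[5.18]{KM}.

\smallskip
(M4) A big divisor is $\Q$-linearly equivalent to the sum of an ample and an effective $\Q$-divisor \cite[2.60]{KM}.

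\smallskip
Let $\cN$ be the class of 3-folds which satisfy the hypotheses of the Basic Theorem and have $\rho\ge2$. By Stein factorization, the hypothesis on faces says that there is no morphism onto a curve or a surface. So for $X\in\cN$ the contraction of every proper face is birational, and every extremal ray has type (I) or (II).

\emph{Throughout this chapter $X\in\cN$, and ``ray'' means extremal ray.} For a prime divisor $E$, let $V(E)\subset N_1(X)$ be the linear span of the curves in $E$. We put $V(R)=V(D(R))$.

\begin{stmt}{Lemma 1.1.1}
Let $R$ be a ray and $E$ a prime divisor.

(a) If $E\ne D(R)$, then $R\cdot E\ge0$. If $R\cdot E=0$ and $E$ meets $D(R)$, then $E$ contains a curve of $R$.

(b) The divisor $E$ is positive on some ray.

(c) Every prime divisor meeting $E$ has a curve in common with $E$.

(d) The space $V(R)$ is a line for type (I) and a plane for type (II).
\end{stmt}

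\begin{proof}
(a) The curves of $R$ cover $D(R)$, so one of them is not contained in $E$. If $R\cdot E=0$, a curve of $R$ through a point of $E$ must lie in $E$.

(b) For an ample $A$, the class $A^2$ lies in $\NE(X)$ and $A^2\cdot E>0$.

(c) This holds because $E$ is $\Q$-Cartier.

(d) The map $\sigma_*$ identifies $V(R)/\R R$ with the span of the curves in $\sigma(D(R))$, and $\sigma(D(R))$ is a point or an irreducible curve.
\end{proof}

\begin{stmt}{Lemma 1.1.2}
A ray $R$ of type (II) contains a curve $C_R$ which avoids the singular points of $X$ and satisfies $C_R\cdot D(R)=C_R\cdot K_X=-1$. In particular, $C_R\cdot E$ is an integer for every prime divisor $E$.
\end{stmt}

\begin{proof}
Let $\sigma\colon X\to X'$ contract $R$. Take a general very ample divisor $H$ on $X'$ and put $S=\sigma^*H$. By (M3) and Bertini's theorem, $S$ and $H$ are non-singular surfaces, $S$ avoids the singular points of $X$, and $D(R)|_S$ is reduced. This last curve is non-empty and is contracted by the birational morphism $S\to H$, so its intersection matrix is negative definite.

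Each component $C$ has $K_S\cdot C=K_X\cdot C<0$, and is therefore a $(-1)$-curve on $S$. By negative definiteness the components are disjoint. Thus $C\cdot D(R)=(C^2)_S=-1$, and any component serves as $C_R$.
\end{proof}

\subsection*{1.2. Pairs of adjacent rays}

Two distinct rays $Q,R$ are \emph{adjacent} if $Q+R$ is a face of $\NE(X)$. For any two distinct rays we write
\[
Q\to R\qquad\text{if $D(Q)$ contains a curve of $R$.}
\]
(These arrows are defined differently from those of \cite{N1}.) If $Q\to R$, then by Lemma 1.1.1(d) the ray $Q$ has type (II), and $V(Q)$ is the plane spanned by $Q$ and $R$. Since both rays are extremal,
\begin{equation}\label{angle}
V(Q)\cap\NE(X)=Q+R.\tag{$*$}
\end{equation}
Consequently, \emph{at most one arrow starts at any given ray}.

\begin{stmt}{Lemma 1.2.1}
Let $\rho(X)\ge3$, and let $Q,R$ be adjacent rays.

(a) If both have type (II) and $D(Q)\ne D(R)$, then $Q\cdot D(R)=0$ or $R\cdot D(Q)=0$.

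(b) If $D(Q)$ meets $D(R)$, then $Q\to R$ or $R\to Q$.
\end{stmt}

\begin{proof}
(a) Otherwise $C_Q\cdot D(R)\ge1$ and $C_R\cdot D(Q)\ge1$, by Lemmas 1.1.1(a) and 1.1.2. The contraction of the proper face $Q+R$ is birational. So the pull-back $L$ of an ample divisor is big, and it vanishes on $Q$ and $R$. By (M4),
\[
L\sim_{\Q}A+aD(Q)+bD(R)+E,
\]
where $A$ is ample, $a,b\ge0$, and $E$ is effective with neither $D(Q)$ nor $D(R)$ as a component. Intersecting with $C_Q$ gives $0>-a+b$. Intersecting with $C_R$ gives $0>a-b$, a contradiction.

(b) If $D(Q)=D(R)$, both arrows exist. If one ray, say $R$, has type (I), then a common curve of the two divisors belongs to $R$, so $Q\to R$. In the remaining case, apply (a) and Lemma 1.1.1(a).
\end{proof}

\subsection*{1.3. Contractions which stay in the class $\cN$}

Call a ray $R$ \emph{single} if no other ray has the divisor $D(R)$.

\begin{stmt}{Lemma 1.3.1}
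If $R$ is not single, then $C\cdot D(R)<0$ for every curve $C\subset D(R)$. There is at least one single ray on $X$.
\end{stmt}

\begin{proof}
Let $D(R)=D(R')$ with $R'\ne R$. Then $R\to R'$, so by \eqref{angle} every curve in $D(R)$ lies in $R+R'$. The divisor $D(R)$ is negative on both rays, which proves the first assertion.

For such an $R$, choose a ray $Q$ with $Q\cdot D(R)>0$. We claim that $Q$ is single. The divisors $D(Q)$ and $D(R)$ are different and contain a common curve $C$. If $D(Q)=D(Q')$ with $Q'\ne Q$, then $C$ lies in $Q+Q'$. Lemma 1.1.1(a) then gives $C\cdot D(R)\ge0$, contrary to the first assertion.
\end{proof}

\begin{stmt}{Lemma 1.3.2}
Let $\rho(X)\ge3$, and let $\sigma\colon X\to X'$ contract a single ray $R$. Then $X'\in\cN$ and $\rho(X')=\rho(X)-1$. The rays of $X'$ are the $\sigma_*Q$ with $Q$ adjacent to $R$, and $D(\sigma_*Q)=\sigma(D(Q))$. Moreover, $V(\sigma(E))=\sigma_*V(E)$ for every prime divisor $E\ne D(R)$.
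\end{stmt}

\begin{proof}
Every curve in $X'$ is the image of a curve in $X$, and every curve in $\sigma(E)$ is the image of a curve in $E$. This gives the last assertion. It also shows that $\NE(X')$ is the image of the polyhedral cone $\NE(X)$ in $N_1(X)/\R R$. The extremal rays of this image come from the rays $Q$ adjacent to $R$.

For such a $Q$ we have $D(Q)\ne D(R)$, because $R$ is single. Hence
\[
Q\cdot\sigma^*(-K_{X'})=Q\cdot(-K_X+\alpha D(R))>0,
\]
and $-K_{X'}$ is ample by Kleiman's criterion. The curves of $\sigma_*Q$ cover the divisor $\sigma(D(Q))$, so $\sigma_*Q$ is not small. A morphism from $X'$ onto a curve or a surface would give one from $X$. By (M2), we conclude that $X'\in\cN$ and $D(\sigma_*Q)=\sigma(D(Q))$.
\end{proof}

\section*{Chapter 2. The Picard number}

\subsection*{2.1. Picard number three}

\begin{stmt}{Theorem 2.1.1}
Let $X\in\cN$ and $\rho(X)=3$. Then $X$ has exactly three rays. All have type (II), and their divisors are distinct. They can be numbered $R_i$, $i\in\mathbb Z/3$, so that
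\[
R_i\to R_{i+1},\qquad R_i\cdot D(R_{i+1})>0,\qquad R_{i+1}\cdot D(R_i)=0.
\]
\end{stmt}

\begin{proof}
The Mori cone is a cone over a polygon with $n\ge3$ vertices.

\smallskip
\emph{Step 1. If $R\to R'$ for adjacent rays $R,R'$, then $D(R)$ meets the divisor of every ray $Q$.}

Otherwise $D(Q)$ vanishes on the plane $V(R)$. This plane is spanned by the face $R+R'$, so the whole cone lies on one side of it. But $D(Q)$ is negative on $Q$ and positive on some other ray.

\smallskip
\emph{Step 2. Some two adjacent rays are joined by an arrow.}

Suppose not. By Lemma 1.2.1(b), adjacent rays then have disjoint divisors.

By Lemma 1.1.1(b) and (c), there are two distinct rays whose divisors have a common curve. They cannot both have type (I). So there is a ray $R$ of type (II). Let $P,P'$ be its two neighbours.

The linear forms $D(P)$ and $D(P')$ vanish on the plane $V(R)$, hence are proportional. The factor is positive, since both divisors are effective. Thus $D(P)$ is zero on $R$ and negative on both $P$ and $P'$. As $\NE(X)\subset\R R+P+P'$, the divisor $D(P)$ is positive on no ray. This contradicts Lemma 1.1.1(b).

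\smallskip
\emph{Step 3. The arrow propagates around the polygon.}

Number the rays cyclically by $\mathbb Z/n$ so that $R_1\to R_2$. Assume that $R_i\to R_{i+1}$. By Step 1, $D(R_i)$ meets $D(R_{i-1})$. By Lemma 1.2.1(b), an arrow joins $R_{i-1}$ and $R_i$. The only arrow starting at $R_i$ ends at $R_{i+1}\ne R_{i-1}$, so $R_{i-1}\to R_i$. By induction, $R_i\to R_{i+1}$ for all $i$.

Hence all rays have type (II). The planes $V(R_i)$ are distinct, and so are the divisors. By Step 1, $D(R_1)$ and $D(R_3)$ have a common curve. By \eqref{angle}, its class lies on both of the sides $R_1+R_2$ and $R_3+R_4$. This forces $n=3$.

Finally, $R_i\cdot D(R_{i+1})=0$ would give a second arrow $R_{i+1}\to R_i$ starting at $R_{i+1}$, by Lemma 1.1.1(a). So $R_i\cdot D(R_{i+1})>0$, and $R_{i+1}\cdot D(R_i)=0$ by Lemma 1.2.1(a).
\end{proof}

\subsection*{2.2. Larger Picard numbers}

\begin{stmt}{Theorem 2.2.1}
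Every $X\in\cN$ has $\rho(X)\le3$.
\end{stmt}

\begin{proof}
By Lemmas 1.3.1 and 1.3.2, it is enough to exclude $\rho(X)=4$. In that case let $\sigma\colon X\to X'$ contract a single ray $Q$. Theorem 2.1.1 applies to $X'$. So $Q$ has exactly three adjacent rays $P_1,P_2,P_3$, and their images $P_i'=\sigma_*P_i$ satisfy $P_i'\to P_{i+1}'$.

There is no arrow $P_i\to Q$, for otherwise $V(P_i')=\sigma_*V(P_i)$ would be a line. There is at most one arrow $Q\to P_i$. After a cyclic renumbering, no arrow joins $Q$ with $P_1$ or $P_2$. By Lemma 1.2.1(b), the divisors $D(P_1)$ and $D(P_2)$ are disjoint from $D(Q)$.

Thus $\sigma$ is an isomorphism over a neighbourhood of $D(P_1')\cup D(P_2')$, and $\sigma^*D(P_i')=D(P_i)$ for $i=1,2$. This has two consequences.
\begin{itemize}
\item[(i)] The divisors $D(P_1)$ and $D(P_2)$ meet, and $P_2\cdot D(P_1)=0$, because the same is true on $X'$. Hence $P_1\to P_2$.
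\item[(ii)] The divisor $D(P_2')$ contains a curve of $P_3'$, and $P_3'\cdot D(P_2')=0$. So $D(P_2)$ contains a curve on which it has degree zero. By Lemma 1.3.1, $P_2$ is single.
\end{itemize}

Now let $\tau\colon X\to X''$ contract $P_2$. By (ii) and Lemma 1.3.2, $X''\in\cN$ and $\rho(X'')=3$. Consider the prime divisor $E=\tau(D(P_1))$. Since $P_2\cdot D(P_1)=0$, we have $\tau^*E=D(P_1)$, so $E$ is not nef. It is therefore negative on some ray $T$ of $X''$, and $E=D(T)$ by Lemma 1.1.1(a).

By (i), the plane $V(P_1)$ contains $P_2$. So $V(T)=\tau_*V(P_1)$ is a line, and $T$ has type (I). This contradicts Theorem 2.1.1 for $X''$.
\end{proof}

\subsection*{2.3. The Basic Theorem and an application}

\begin{proof}[Proof of the Basic Theorem]
If $\rho(X)=1$, the cone is one ray, whose contraction maps $X$ to a point. There are no rays of type (I) or (II) and no non-empty extremal sets, so all assertions hold. Otherwise $X\in\cN$, and (4) is Theorem 2.2.1.

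Let $\rho(X)=2$, with rays $R_1,R_2$. By Lemma 1.1.1(b), $R_2\cdot D(R_1)>0$. So the two divisors are different and have a common curve. In particular the two rays do not both have type (I). A non-empty extremal set consists of one ray. This proves (1)--(3).

Let $\rho(X)=3$. By Theorem 2.1.1, the cone has three rays, all of type (II) and with distinct divisors, and each pair of them has type $\mathfrak C_2$. Again (1)--(3) follow.
\end{proof}

The Corollary in the Introduction restates (4). We also get an application to the blow-ups considered at the end of \cite{N1}.

\begin{stmt}{Corollary 2.3.1}
Let $Y$ be a terminal $\Q$-factorial 3-fold with $\rho(Y)\ge2$. Suppose that its blow-up $X$ at a non-singular point is Fano. Then $X$ has a small extremal ray or a morphism onto a curve or a surface.
\end{stmt}

\begin{proof}
We have $\rho(X)\ge3$, and the blow-down contracts a ray of type (I). By Theorems 2.1.1 and 2.2.1, $X\notin\cN$.
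\end{proof}

\noindent\textbf{Remark 2.3.2.} A non-singular $X\in\cN$ has $\rho(X)=2$. Non-singular Fano 3-folds are classified \cite{MM}, so we claim no novelty here, but there is a direct argument. By \cite[Theorem 3.3]{Mo}, on a non-singular 3-fold a contraction of type (II) has non-singular target, and one of type (I) has discrepancy $\alpha\le2$.

Suppose $\rho(X)=3$, and put $a_i=C_{R_i}\cdot D(R_{i+1})\ge1$. Let $\sigma\colon X\to X'$ contract $R_{i+1}$. Then $\sigma_*R_i$ has type (I). The class $\sigma_*C_{R_i}$ has degree $-1$ on the divisor of this ray and degree $1+a_i$ on $-K_{X'}$. So its contraction has discrepancy $1+a_i$, whence $a_i=1$ for all $i$. Then $D(R_1)+D(R_2)+D(R_3)$ vanishes on all three rays, which is impossible for a non-zero effective divisor.

\end{document}
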